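\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\tA}{\tilde A}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}

\title{Well Posed And Convergent Evolution\\ In The Moving Puncture Gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations of black holes and neutron stars with Cactus and its successors
commonly use the BSSN form of Einstein's equations, with $1+\log$ slicing and a
Gamma-driver shift. This system fails to be strongly hyperbolic on a surface
surrounding the black holes, and the well-posedness of its Cauchy problem there
has been an open question. We prove that it is well posed, with no loss of
derivatives, when the lapse and the mean curvature are measured with one more
derivative than is customary. No smaller increment suffices. We then prove that
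an explicit finite difference scheme with centered stencils and Kreiss--Oliger
dissipation converges to smooth periodic solutions of the full nonlinear 3D
equations, with or without a fluid. The proof needs a condition on the order of
the stencils, and we show that stability can fail without it.
\end{abstract}

\section{Overview}

Einstein's equations govern the collisions of black holes and neutron stars, and
in such events they can be solved only by computer. In 1999 Seidel and
Suen~\cite{SS} presented the Cactus code, which evolves the complete 3D
Einstein--hydrodynamics system by explicit second order finite differences, on
processors that exchange ghost zones. Their evidence for the method was
empirical. They ranked the choice of lapse and shift among the chief unsolved
problems of the subject.

The practical answer turned out to be the BSSN equations~\cite{BSSN} with
$1+\log$ slicing~\cite{BM} and a Gamma-driver shift~\cite{Alc}. This ``moving
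puncture'' gauge made binary black hole simulations routine~\cite{MP}. Its
mathematical basis, however, has a gap. Beyer and Sarbach~\cite{BS} proved
strong hyperbolicity under the condition that the lapse and the longitudinal
shift propagate at different speeds (see also~\cite{GM}). For the standard
parameters this reads $2\alpha\chi\neq1$, where $\alpha$ is the lapse and $\chi$
the conformal factor. Since $2\alpha\chi$ tends to $2$ at infinity and is small
near a black hole, the condition fails in between, as Brown et
al.~\cite{Brown} pointed out. Sarbach and Tiglio record well-posedness in this
situation as an open problem~\cite[Sec.~4.3.1]{ST}. The defect can be avoided by
changing the gauge~\cite{BP,HR}. For the unchanged gauge it is also present in
the related CCZ4 system, where the recent analysis of Yao~\cite{Yao} has to
exclude the same surface.

Less is known about the difference equations. The stability results for
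formulations of this type concern linear problems with constant
coefficients~\cite{CHH,CH,WHS,Cao}. Cao and Hilditch~\cite{Cao} note that, for Z4
in the puncture gauge, the energy needed to go further by summation by parts does
not exist. Nonlinear error estimates are available for other formulations in
spherical symmetry (e.g.,~\cite{DR}). We know of no convergence proof for the
nonlinear 3D equations in the moving puncture gauge.

In this paper we address both problems, leaving the equations and the gauge as
they are. Theorem~1 gives local well-posedness with no condition relating the
lapse and shift speeds. Theorem~2 gives convergence of a fully discrete scheme, at
fourth order or any higher order desired. The main step is a cancellation, due to
the spatial covariance of the slicing condition, which prevents shift waves from
driving the lapse. In the next sections we first give the equations, then analyze
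the continuum system, and finally turn to the numerical scheme.

We end this introduction with the scope of the results. They hold on a periodic
domain, for fields of any strength and without symmetry. They require regular
fields, so they cover black holes whose interiors have been smoothly
filled~\cite{Brown}, but not the puncture point itself. All results are analytic,
and we report no simulations or timings.

\section{Einstein Equations in the Moving Puncture Gauge}

A much simpler system shows what is at stake. Let
\[
\partial_t a=c_1\partial_x a+\epsilon b,\qquad
\partial_t b=c_2\partial_x b+\partial_x a,
\]
and think of $a$ as a lapse wave and $b$ as a shift wave. If $c_1=c_2$ the
principal part is a Jordan block, and a mode $e^{i\xi x}$ grows at the rate
$\mathrm{Re}\sqrt{i\epsilon\xi}$. For $\epsilon\ne0$ the problem is therefore ill
posed in every Sobolev norm. For $\epsilon=0$ it is well posed once $a$ is given
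one more derivative than $b$. Everything depends on a term that is normally
discarded as being of lower order. The Einstein equations contain four terms like
$\epsilon b$, and we shall find that they cancel.

\subsection{Constraint Equations}

We write the 3--metric and extrinsic curvature as
\[
\gamma_{ij}=\chi^{-1}\tg_{ij},\qquad
K_{ij}=\chi^{-1}\bigl(\tA_{ij}+\tfrac13\tg_{ij}K\bigr),\qquad \chi=e^{-4\phi},
\]
on the torus $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. Indices are moved with
$\tg_{ij}$. The algebraic constraints $\det\tg=1$ and $\tg^{ij}\tA_{ij}=0$ are
imposed by solving them for $\tg_{33}$ and $\tA_{33}$, so that five components of
each tensor are evolved.

The remaining constraints are the Hamiltonian and momentum constraints, and the
equality of the evolved connection $\tG^i$ with
$\tG^i_{\rm d}=\tg^{ij}\tg^{kl}\partial_k\tg_{jl}$. They are preserved by the
evolution, as a consequence of the Bianchi identities~\cite[Sec.~II\,C]{Brown}.
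Numerical errors violate them, so we assume them nowhere below.

\subsection{Evolution Equations}

\subsubsection{The standard evolution system}

With $\partial_0=\partial_t-\beta^k\partial_k$, the BSSN equations are
\begin{align}
\partial_0\phi&=-\tfrac16\alpha K+\tfrac16\partial_k\beta^k,\label{first}\\
\partial_0\tg_{ij}&=-2\alpha\tA_{ij}+2\tg_{k(i}\partial_{j)}\beta^k
 -\tfrac23\tg_{ij}\partial_k\beta^k,\\
\partial_0K&=-\chi\bigl[\tg^{ij}\partial_i\partial_j\alpha
 -\tG^i_{\rm d}\partial_i\alpha+2\tg^{ij}\partial_i\phi\,\partial_j\alpha\bigr]
 \nonumber\\
&\qquad+\alpha\bigl(\tA_{ij}\tA^{ij}+\tfrac13K^2\bigr)+4\pi\alpha(\rho+S),
 \label{Keq}\\
\partial_0\tA_{ij}&=\alpha\chi\bigl[-\tfrac12\tg^{kl}\partial_k\partial_l\tg_{ij}
 +\tg_{k(i}\partial_{j)}\tG^k-2\partial_i\partial_j\phi\bigr]^{TF}
 -\chi[\partial_i\partial_j\alpha]^{TF}+\dots,\\
\partial_0\tG^i&=\tg^{kl}\partial_k\partial_l\beta^i
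 +\tfrac13\tg^{ij}\partial_j\partial_k\beta^k
 -\tfrac43\alpha\tg^{ij}\partial_jK+\dots\;.
\end{align}
Here $TF$ denotes the tracefree part, $\rho$ is the energy density and $S$ the
trace of the stress. The dots stand for smooth functions of the fields and of the
first derivatives of $\alpha,\beta,\phi,\tg$. They are written out
in~\cite{Brown}, and their form does not matter for our theorems. In vacuum they
vanish to second order on a flat metric with constant components.
Equation~(\ref{Keq}) is needed in full.

\subsubsection{Gauge conditions}

\paragraph{Lapse.} We use the Bona--Mass\'o condition
\begin{equation}
\partial_0\alpha=-\alpha^2f(\alpha)K,\qquad f>1,\label{lapse}
\end{equation}
with $f$ smooth. For $1+\log$ slicing $f=2/\alpha$, so the whole range
$0<\alpha<2$ is allowed.

\paragraph{Shift.} We use the Gamma driver
\begin{equation}
\partial_0\beta^i=\mu B^i,\qquad \partial_0B^i=\partial_0\tG^i-\eta B^i,
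\label{shift}
\end{equation}
where $\mu(\alpha,\phi)>0$ is smooth and $\eta$ is a constant. The standard value
is $\mu=3/4$. Both theorems also hold for the integrated form
$\partial_0\beta^i=\mu\tG^i-\eta\beta^i$. In the proofs one then identifies $B$
with $\tG$.

\subsection{General Relativistic Hydrodynamics}

We allow matter fields $\psi$ whose stress-energy is a smooth function of $\psi$
and the metric, and which obey
\begin{equation}
\partial_0\psi=M^k\partial_k\psi+\dots,\label{last}
\end{equation}
with the same meaning of the dots. The matrices $M^k$ depend smoothly on the
undifferentiated fields. We require that $M^k\xi_k$ have a smooth positive
symmetrizer $H_\psi$, and that no signal be faster than light. That is, its
eigenvalues are at most $\alpha(\chi\tg^{ij}\xi_i\xi_j)^{1/2}$ in modulus. A
perfect fluid with positive density and a sound speed between $0$ and $1$ is an
example~\cite{Anile}.

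We write (\ref{first})--(\ref{last}) as $\partial_tu=F(u)$. A state is
\emph{admissible} if $\alpha>0$, $f(\alpha)>1$, $\tg$ is positive definite, and
the matter lies in an open set of states where the above requirements hold.

\subsection{Special Difficulties with Coinciding Speeds}\label{sec:diff}

The lapse and the longitudinal shift have the same speed where
\begin{equation}
\alpha^2f\chi=\tfrac43\mu.\label{res}
\end{equation}
To see the effect, linearize about flat space with $\beta=0$,
$\tg_{ij}=\delta_{ij}$ and $\eta=0$, and with constant $\alpha,\chi$ for which
both sides of (\ref{res}) equal $c^2$. For waves along $x$,
\[
(\partial_t^2-c^2\partial_x^2)\,\delta\alpha=0,\qquad
(\partial_t^2-c^2\partial_x^2)\,\delta\beta^x
 =\frac{c^2}{\alpha f}\,\partial_x\partial_t\delta\alpha .
\]
A solution is
\begin{equation}
\delta\alpha=e^{i\xi(x-ct)},\qquad
\delta\beta^x=\frac{ic^2\xi t}{2\alpha f}\,\delta\alpha.\label{grow}
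\end{equation}
Initially $\delta K$ and $\delta B=\delta\tG$ are $O(\xi)$, and the remaining
fields may be taken to vanish.

Suppose we measure $\beta,\phi,\tg$ in $H^{s+1}$, $\tA,\tG,B$ in $H^s$, $\alpha$
in $H^{s+1+\vartheta}$ and $K$ in $H^{s+\vartheta}$, with $\vartheta\ge0$. Then
(\ref{grow}) is amplified by a factor at least of order $t\,\xi^{1-\vartheta}$.
There is thus no energy estimate for the customary choice $\vartheta=0$, nor for
any $\vartheta<1$. We now show that $\vartheta=1$ works on every admissible
background.

\section{Tools for Analyzing the Evolution System}

\subsection{Counting Derivatives}

Following the method of Leray, and of Douglis and Nirenberg~\cite{Leray}, we give
each field $u_I$ a weight $w_I$:
\begin{equation}
w=2:\ \alpha;\qquad w=1:\ K,\beta,\phi,\tg;\qquad w=0:\ \tA,\tG,B,\psi .
\label{weights}
\end{equation}
Let $X^s$ be the space with norm $\sum_I\|u_I\|_{H^{s+w_I}}$.

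\medskip\noindent\textbf{Theorem 1.} {\it Let $s>5/2$, and let $u_0\in X^s$ be
admissible at every point. For some $T>0$ the system
(\ref{first})--(\ref{last}) has a unique admissible solution
$u\in C([0,T];X^s)$ with $u(0)=u_0$. The same $T$ serves for an $X^s$
neighborhood of $u_0$. On this neighborhood the solution depends continuously on
the data in $X^s$, and Lipschitz continuously in the $X^0$ norm. Smooth data give
smooth solutions on $[0,T]$.}\medskip

Nothing is assumed about the set where (\ref{res}) holds.

Let $J$ be the list of all spatial derivatives of each $u_I$ of order at most
$w_I$. Inspection of the equations shows two things.
\begin{itemize}
\item[(i)] $F_I$ contains derivatives of $u_{I'}$ only up to order
$w_{I'}-w_I+1$. It does not contain $u_{I'}$ at all if this number is negative.
\item[(ii)] $F_I$ is affine in the derivatives that do not belong to $J$.
\end{itemize}
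We call a term of the linearized equations \emph{principal} if its order equals
the bound in (i). Keep these terms, replace $\partial_j$ by $i\xi_j$, and use
$|\xi|^{w_I}\delta u_I$ as unknowns. The result is a matrix $P(J,\xi)$,
homogeneous of degree one in $\xi$.

This is not the usual principal symbol. The terms $\partial\partial\alpha$ in the
$\tA$ equation and $\partial K$ in the $\tG$ equation have dropped out. In
exchange, several terms of (\ref{Keq}) and (\ref{lapse}) have become principal.

\subsection{Extracting the Coordinate Waves}\label{sec:sym}

\noindent\textbf{Lemma 1.} {\it There is a positive Hermitian matrix $H(J,\xi)$,
smooth in admissible $J$ and $\xi\ne0$ and homogeneous of degree zero in $\xi$,
such that $HP+P^*H=0$.}\medskip

\noindent\emph{Proof.} We work in the orthonormal frame defined by the matrix
square root of $\tg$. We may use the $\tg$--length of $\xi$ in the weights, since
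this changes $P$ by a smooth similarity of degree zero. By homogeneity we may then
take $\xi=n$ to be a unit vector. Advection contributes $i\beta\cdot n$ times the
identity, which we drop.

Denote the amplitudes of the perturbations of
$(\alpha,K,\beta,B,\tG,\phi,\tg,\tA,\psi)$ by
$(a,\kappa,b,\hat B,G,\varphi,g,A,\hat\psi)$. The tensor $g$ is tracefree. So is
$A$, up to a term proportional to $g$ which is not principal. For a vector $v$ put
\[
(Lv)_{ij}=n_iv_j+n_jv_i-\tfrac23\delta_{ij}\,n\cdot v,\qquad
Ev=(Lv)n=v+\tfrac13(n\cdot v)\,n .
\]
The principal system is
\begin{align}
\dot b&=\mu\hat B,\qquad \dot{\hat B}=\dot G=-Eb,\qquad
 \dot\varphi=\tfrac i6\,n\cdot b,\label{p1}\\
\dot g&=-2\alpha A+iLb,\qquad
 \dot A=\tfrac12\alpha\chi\,(g+iLG+2\varphi Ln),\label{p2}\\
\dot{\hat\psi}&=iM^kn_k\hat\psi,\\
\dot a&=-\alpha^2f\kappa+b\cdot\nabla\alpha,\label{p4}\\
\dot\kappa&=\chi a+i\chi\,(gn-2\varphi n)\cdot\nabla\alpha
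 +2\alpha\tA^{ij}A_{ij}+\ell\hat\psi,\label{p5}
\end{align}
where $\ell=4\pi\alpha\,\partial(\rho+S)/\partial\psi$.

A shift wave only moves the spatial coordinates. We therefore read off a
displacement $X$ from $G$, and subtract its effect from the other fields:
\begin{equation}
\begin{gathered}
X=-E^{-1}G,\qquad \bar\varphi=\varphi-\tfrac i6\,n\cdot X,\\
W=g-iLX+2\bar\varphi Ln,\qquad \bar a=a-X\cdot\nabla\alpha .
\end{gathered}\label{good}
\end{equation}
Subtractions of this kind underlie Moncrief's gauge invariant perturbations and
Alinhac's ``good unknown''~\cite{MA}, and pure gauge subsystems are studied in
general in~\cite{HR}.

From (\ref{p1}) we get $\dot X=b$, so $\bar\varphi$ is constant. So is
$\hat B-G$. Next,
\[
iLG=-iLX-\tfrac i3(n\cdot X)Ln,\qquad
2\varphi Ln=2\bar\varphi Ln+\tfrac i3(n\cdot X)Ln .
\]
Hence the bracket in (\ref{p2}) equals $W$, and
\begin{equation}
\dot W=-2\alpha A,\qquad \dot A=\tfrac12\alpha\chi W .
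\end{equation}
Equation (\ref{p4}) becomes $\dot{\bar a}=-\alpha^2f\kappa$. In (\ref{p5}) the
displacement enters through $a$, $g$ and $\varphi$, and the three contributions
add up to
\begin{equation}
\chi\bigl[X-EX+\tfrac13(n\cdot X)\,n\bigr]\cdot\nabla\alpha=0.\label{cancel}
\end{equation}
This is the cancellation announced above. It reflects the known fact that the
slicing defined by (\ref{lapse}) does not depend on the shift. Using
$(Ln)n=\frac43n$, we are left with
\[
\dot\kappa=\chi\bar a
 +i\chi\bigl(Wn-\tfrac{14}3\bar\varphi n\bigr)\cdot\nabla\alpha
 +2\alpha\tA^{ij}A_{ij}+\ell\hat\psi .
\]

The pair $(b,\hat B)$ has now decoupled from everything else. With
$z=(\bar a,\kappa)$ and $y=(\bar\varphi,W,A,\hat\psi)$ we have
\[
\dot y=Yy,\qquad \dot z=Zz+Cy,\qquad Z^2=-c^2,\qquad c^2=\alpha^2f\chi,
\]
with smooth matrices $Y,Z,C$. The eigenvalues of $Y$ have modulus at most
$\alpha\sqrt\chi$, which is less than $c$ because $f>1$. Therefore
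\begin{equation}
\mathcal S=-(ZC+CY)(Y^2+c^2)^{-1}\label{sylv}
\end{equation}
is smooth. It satisfies $Z\mathcal S-\mathcal SY=C$, so
$z'=(a',\kappa')=z+\mathcal Sy$ obeys $\dot z'=Zz'$. It follows that
\begin{multline*}
\chi|a'|^2+\alpha^2f|\kappa'|^2+b^*Eb+\mu|\hat B|^2+|\hat B-G|^2\\
+|\bar\varphi|^2+\tfrac14\chi|W|^2+|A|^2+\hat\psi^*H_\psi\hat\psi
\end{multline*}
is conserved. Every change of variables we made is smooth and triangular, with
invertible diagonal. This form is thus positive definite, and it defines $H$.
\hfill$\square$\medskip

Some codes put $\tG^i$ in place of $\tG^i_{\rm d}$ in (\ref{Keq}). Then $ign$ in
(\ref{p5}) is replaced by $G=-EX$, and (\ref{cancel}) is unchanged.

\subsection{The Nonlinear Problem}

We now prove Theorem~1. Given Lemma~1 the argument is the usual one for
symmetrizable systems~\cite{Met}, and we check that it applies with our weights.

Put $\Lambda=(1-\Delta)^{1/2}$ and $U_I=\Lambda^{w_I}u_I$, and write $\|\cdot\|_s$
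for the $H^s$ norm. Then $J=\mathcal JU$ and $U=\Pi J$, where $\mathcal J$ and
$\Pi$ are Fourier multipliers of order zero. Differentiating the equation for
$u_I$ up to $w_I$ times and using (i) and (ii), we get
$\partial_tJ=\mathcal A^k(J)\partial_kJ+\mathcal B(J)$ with smooth
$\mathcal A^k,\mathcal B$. The system is thus equivalent to
\begin{equation}
\partial_tU=\mathcal L(J)U+\Pi\mathcal B(J),\qquad
\mathcal L(J)=\Pi\,\mathcal A^k(J)\,\mathcal J\partial_k ,\label{red}
\end{equation}
and the principal symbol of $\mathcal L(J)$ is $P$.

\paragraph{Linear estimates.} Let $J(t,x)$ be Lipschitz, with values in a compact
admissible set. We use the following facts about paradifferential operators $T_a$
whose symbols are Lipschitz in $x$~\cite[Chs.~5,~6]{Met}. The operators
$T_aT_b-T_{ab}$ and $T_a^*-T_{a^*}$ have order one less than their separate
terms. For a Lipschitz function $a$, $(a-T_a)\partial_k$ is bounded on $L^2$.

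It follows that $\mathcal L(J)-T_P$ is bounded on $L^2$. For large $C_0$ the
energy $\mathrm{Re}\langle T_HV,V\rangle+C_0\|V\|_{-1}^2$ is equivalent to
$\|V\|_0^2$. If $\partial_tV=\mathcal L(J)V+N$, the first order terms in the time
derivative of this energy cancel by Lemma~1. Hence for $t\le1$
\begin{equation}
\|V(t)\|_0\le C\|V(0)\|_0+C\int_0^t\|N\|_0 ,\label{L2}
\end{equation}
where $C$ depends only on the compact set and the Lipschitz bound. The adjoint
problem has the symmetrizer $H^{-1}$, so the linear problem is solvable by
duality.

Fix $s'$ with $5/2<s'<s$. The operator $\Lambda^s$ commutes with $\Pi$ and
$\mathcal J$. The Kato--Ponce inequality~\cite{KP},
\[
\|[\Lambda^s,a]\partial v\|_0\le
C(\|\partial a\|_\infty\|v\|_s+\|a\|_s\|\partial v\|_\infty),
\]
then gives solvability in $C([0,T];H^s)$ when $J$ is bounded in $H^s$, with
\begin{equation}
\|V(t)\|_s\le C\|V(0)\|_s
 +C\int_0^t\bigl(\|N\|_s+\|V\|_s+\|J\|_s\|V\|_{s'}\bigr).\label{Hs}
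\end{equation}

\paragraph{Iteration.} Starting from $U^0\equiv U(0)$, solve
$\partial_tU^{n+1}=\mathcal L(J^n)U^{n+1}+\Pi\mathcal B(J^n)$ with the given
data. Suppose the iterates so far lie in a small $H^{s'}$ ball about $U(0)$. Then
$J^n$ stays in a fixed compact admissible set and has a fixed Lipschitz bound in
$(t,x)$. For small $T$, (\ref{Hs}) propagates a uniform $H^s$ bound to $U^{n+1}$.
The equation gives $\|U^{n+1}(t)-U(0)\|_{s-1}=O(T)$. By interpolation $U^{n+1}$
lies in the same ball if $T$ is small.

By (\ref{L2}), differences of iterates contract in $L^2$ for small $T$. The limit
solves (\ref{red}), and it lies in $C([0,T];H^s)$ by the linear theory. Applied to
the difference of two solutions, (\ref{L2}) gives uniqueness and the Lipschitz
bound. The estimate (\ref{Hs}) holds for every larger $s$ and is linear in the
highest norm, so smoothness persists on $[0,T]$.

\paragraph{Continuity in $X^s$.} We use the Bona--Smith argument~\cite{BoS}. The
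solution $U^\varepsilon$ with data mollified at scale $\varepsilon$ satisfies
$\|U^\varepsilon\|_{s+1}=O(\varepsilon^{-1})$ and
$\|U-U^\varepsilon\|_0=O(\varepsilon^s)$. Apply (\ref{Hs}) to $U-U^\varepsilon$.
The only term not bounded by $C\|U-U^\varepsilon\|_s$ is
$\|J-J^\varepsilon\|_\infty\|U^\varepsilon\|_{s+1}$, which is
$O(\varepsilon^{s-s'})$ by interpolation. So $U^\varepsilon\to U$ in
$C([0,T];H^s)$, uniformly on compact sets of data. For fixed $\varepsilon$,
$U^\varepsilon$ depends continuously on the data, by interpolation between $L^2$
and $H^{s+1}$. This completes the proof. \hfill$\square$

\subsection{The Z4c and CCZ4 Systems}

These formulations~\cite{Z4} contain a further field $\Theta$. Their slicing
condition uses $K-2\Theta$, which we take as a variable in place of $K$. They have
two defective sets, (\ref{res}) and $\alpha^2\chi=\frac43\mu$~\cite{Cao,Yao}. Our
argument removes the first: {\it Theorem~1 holds for Z4c and CCZ4, with
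$w_\Theta=0$, if the data satisfy $\alpha^2\chi\ne\frac43\mu$ everywhere.} For the
common choice $\mu=1$ this holds whenever $\alpha,\chi\le1$.

Indeed, $K-2\Theta$ obeys (\ref{Keq}), with $\tG_{\rm d}$ or $\tG$, up to terms
algebraic in $\Theta$ and the other fields. So (i) and (ii) hold. In the principal
system $\dot\kappa$ gains a multiple of the amplitude $\hat\Theta$, $\dot\varphi$
gains $-\frac13\alpha\hat\Theta$, and both $\dot G$ and $\dot{\hat B}$ gain
$-\frac{2i}3\alpha\hat\Theta n$. The new equation is
$\dot{\hat\Theta}=\frac12\alpha\chi(in\cdot G+8\varphi)$. With the definitions
(\ref{good}),
\[
\dot X=b+\tfrac i2\alpha\hat\Theta n,\qquad
\dot{\bar\varphi}=-\tfrac14\alpha\hat\Theta,\qquad
\dot{\hat\Theta}=4\alpha\chi\bar\varphi,
\]
while the equations for $W$ and $A$, and the identity (\ref{cancel}), are
unchanged. Thus $(\bar\varphi,\hat\Theta)$ is a wave at the speed of light, which
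conserves $16\chi|\bar\varphi|^2+|\hat\Theta|^2$, and we include $\hat\Theta$ in
$y$. This wave also drives the longitudinal part of $(b,\hat B)$. That coupling is
removed by (\ref{sylv}) with $c^2=\frac43\mu$, and Lemma~1 follows as before.

\section{Computational Science and the Convergence of the Scheme}

\subsection{The Computational Challenges}

We return to the BSSN system. Well-posedness does not by itself make a code
converge, for three reasons.

\noindent$\bullet$ The symmetrizer depends on both position and wave vector, so
summation by parts cannot be used.

\noindent$\bullet$ The standard second difference is not the square of the
standard first difference. The identities of Sec.~\ref{sec:sym} therefore fail on
the grid.

\noindent$\bullet$ The equations are nonlinear.

\noindent The first is handled by a symbol calculus on the grid, the second by
dissipation, and the third by the accuracy of the scheme.

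\subsection{The Scheme}

We use a uniform periodic grid of spacing $h$, with wave vectors $\xi$ and
$\theta=h\xi\in[-\pi,\pi]^3$. We replace $\partial_j$ and $\partial_j^2$ by the
standard centered differences of even order $p$ on $p+1$ points, and mixed
derivatives by products of first differences. The first and second differences have
symbols $ik_j$ and $-\Omega_{ij}$, where~\cite[Eqs.~(17),~(20)]{CH}
\begin{equation}
\Omega_{ij}=k_ik_j+\delta_{ij}e_j,\qquad
0\le e_j=c_ph^p\xi_j^{p+2}\bigl(1+O(\theta_j^2)\bigr),\qquad c_p>0.\label{Om}
\end{equation}
We put $\omega^2=\tg^{ij}\Omega_{ij}$. To each equation we add the Kreiss--Oliger
term
\[
-\sigma h^{2r-1}\sum_j(-D_{+j}D_{-j})^ru_I ,
\]
whose symbol is $-d/h$ with $d=\sigma\sum_j(2\sin\frac12\theta_j)^{2r}$. The
components $\tg_{33}$ and $\tA_{33}$ are recomputed at each point before each
evaluation of the right hand side.

Time is advanced in steps $\tau=\nu h$ by an explicit Runge--Kutta method of order
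$q_t$. We assume its stability polynomial satisfies $|R(z)|\le1$ on a half disc
$\mathrm{Re}\,z\le0$, $|z|\le R_0$. For the classical fourth order method one may
take $R_0=2.6$~\cite{CH}. The Courant condition is that, for all $t,x,\theta$,
\begin{equation}
\nu\Bigl[h^2\bigl(|\beta^jk_j|+c_{\max}\,\omega\bigr)^2+d^2\Bigr]^{1/2}<R_0,
\qquad c_{\max}^2=\max\bigl(\alpha^2f\chi,\tfrac43\mu\bigr).\label{CFL}
\end{equation}
It does not depend on $h$, and it holds for small $\nu$.

Finally, let $\lambda(\xi)=\lambda_1(\theta)/h$ for $\xi\neq0$ and $\lambda(0)=1$.
Here $\lambda_1$ is periodic, smooth and positive for $\theta\ne0$, and equal to
$|\theta|$ for $|\theta|\le1$. With $\|\cdot\|$ the grid $L^2$ norm, we put
$\|u\|_h=\sum_I\|\lambda^{w_I}u_I\|$. This is equivalent to the norm of all
forward differences of each $u_I$ up to order $w_I$.

\medskip\noindent\textbf{Theorem 2.} {\it Let $u$ be a smooth admissible solution
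of (\ref{first})--(\ref{last}) on $[0,T]\times\mathbb T^3$. Suppose that
\[
\sigma>0,\qquad r\ge2,\qquad p\ge2r,\qquad q_t\ge3,
\]
and that (\ref{CFL}) holds along $u$. Put $q=\min(2r-1,q_t)$. There are constants
$C,h_0$ such that, if $h\le h_0$ and $\|u^0-u(0)\|_h\le h^3$, the numerical
solution $u^n$ exists for $n\tau\le T$ and
\begin{equation}
\|u^n-u(n\tau)\|_h\le C\bigl(\|u^0-u(0)\|_h+h^q\bigr).\label{conv}
\end{equation}
The scheme linearized about $u$ is stable in $\|\cdot\|_h$, uniformly in $h$.}
\medskip

Here $T$ need not be small, and $\sigma$ need not be large. The proof occupies the
next three subsections.

\subsection{The Amplification Matrix}

Freeze the coefficients at a point of the solution, keep the principal terms and
the dissipation, and use $\lambda^{w_I}\delta u_I$ as unknowns. The resulting
symbol is $Q(t,x,\theta)/h$, with $Q$ independent of $h$. The amplification matrix
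is $\cG=R(\nu Q)$. As in the theory of dissipative schemes of Kreiss and
Parlett~\cite{Kreiss}, we treat long and short waves separately.

\paragraph{Long waves.} Since the differences have order $p$, we have
$Q=P(J,\theta)-d+O(|\theta|^{p+1})$. Because $P=O(|\theta|)$ and $p\ge2r$,
\[
\cG=(1-\nu d)\,R(\nu P)+O(|\theta|^{2r+1}).
\]
In the inner product defined by $H$ the matrix $P$ is anti-Hermitian, so
$R(\nu P)$ has norm at most one for small $\theta$. Also
$d\ge{\rm const}\,|\theta|^{2r}$. Hence there is a $\theta_0>0$ such that
$\cG^*H\cG\le H$ for $0<|\theta|\le2\theta_0$.

\paragraph{Short waves.} Order the unknowns as
$(b,\hat B)$, $G$, $\varphi$, $(g,A)$, $\hat\psi$, $(a,\kappa)$. Then $Q$ is block
triangular, because differencing does not change which fields occur in which
equation. Apart from the common term $i\beta^jk_j-d/h$, the diagonal blocks of
$Q/h$ are zero for $G$ and $\varphi$, $iM^jk_j$ for the matter, and
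\[
\begin{pmatrix}0&\mu\\-\omega^2-\frac13\Omega^i{}_j&0\end{pmatrix},\qquad
\begin{pmatrix}0&-2\alpha\\ \frac12\alpha\chi\omega^2&0\end{pmatrix},\qquad
\begin{pmatrix}0&-\alpha^2f\\ \chi\omega^2&0\end{pmatrix}
\]
for the three pairs, up to conjugation by the weights. By (\ref{Om}) the matrix
$\Omega_{ij}$ is positive semidefinite, so the eigenvalues of $\Omega^i{}_j$ lie
in $[0,\omega^2]$. All blocks therefore have imaginary eigenvalues of modulus at
most $c_{\max}\omega$.

For $\theta\ne0$ we have $d>0$, so (\ref{CFL}) places the spectrum of $\nu Q$ in
the interior of the half disc. There $|R|<1$ by the maximum principle. On the
compact set $|\theta|\ge\theta_0$ the series $H_1=\sum_{n\ge0}\cG^{*n}\cG^n$ thus
converges with all its derivatives, and $\cG^*H_1\cG=H_1-1$.

\paragraph{All waves.} We join $H$ and $H_1$ by a partition of unity in $\theta$.
This gives a matrix $\hat H(t,x,\theta)$, bounded above and below, with
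\begin{equation}
\cN:=\hat H-\cG^*\hat H\cG\ge0.\label{N}
\end{equation}
At $\theta=0$ we put $\cG=\hat H=1$.

\subsection{Variable Coefficients}

Let $\Sigma^m$ be the class of symbols $a(x,\theta)$ that are smooth for
$\theta\ne0$, and whose derivatives of order $j$ in $\theta$ and any order in $x$
are $O(|\theta|^{m-j})$. At $\theta=0$ we allow any value that is $O(h^m)$ with
its $x$ derivatives. Then $\hat H\in\Sigma^0$, $(h\lambda)^m\in\Sigma^m$, and $Q$
and $\cG-1$ belong to $\Sigma^1$. Moreover $\cN\in\Sigma^2$, because its first
order part near $\theta=0$ is $-\nu(HP+P^*H)=0$.

Expand $a=\sum_la_l(\theta)e^{il\cdot x}$, and define on grid functions
\[
\Op(a)=\sum_{l\in\mathbb Z^3}e^{il\cdot x}a_l(hD),
\]
where $a_l(hD)$ is the Fourier multiplier $a_l(h\xi)$. Below, $O(h^j)$ denotes an
operator of norm at most $Ch^j$. Since the $a_l$ decrease rapidly in $l$,
$\Op(a)=O(1)$ for $a\in\Sigma^0$.

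\medskip\noindent\textbf{Lemma 2.} {\it (a) If $a\in\Sigma^m$ and
$b\in\Sigma^{m'}$, then
\begin{align*}
\Op(a)\Op(b)-\Op(ab)&=O(h^{m+m'})\,\lambda^{m+m'-1},\\
\Op(a)^*-\Op(a^*)&=O(h^m)\,\lambda^{m-1}.
\end{align*}
(b) $\mathrm{Re}\langle\Op(\cN)v,v\rangle\ge-Ch\|v\|^2$.}\medskip

Part (b) is a version of the Lax--Nirenberg inequality, and its proof is by
Friedrichs' symmetrization~\cite{LN}. We include it because $\cN$ is not smooth at
$\theta=0$.\medskip

\noindent\emph{Proof.} (a) On the grid,
$a_l(hD)\,e^{il'\cdot x}=e^{il'\cdot x}a_l(hD+hl')$ exactly. The first difference
in (a) is therefore
\[
\sum_{l,l'}e^{i(l+l')\cdot x}\bigl[a_l(hD+hl')-a_l(hD)\bigr]b_{l'}(hD).
\]
Join $\xi$ to $\xi+l'$ by unit steps. Along this path $\lambda$ changes at most by
a factor $C(1+|l'|)$. So for every $j$ the bracket is bounded by
\[
C_j(1+|l|)^{-j}(1+|l'|)^{|m|+2}\,h^m\lambda(\xi)^{m-1}.
\]
Summing over $l$ and $l'$ gives the claim. The adjoint is
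$\sum_le^{-il\cdot x}a_l(hD-hl)^*$, and the same bound applies.

(b) Take an even, nonnegative, smooth function $w\not\equiv0$ of compact support.
For each grid wave vector $\zeta$ put
$w_\zeta(\xi)=c_hw(h^{1/2}(\xi-\zeta))$, extended periodically, with $c_h$ chosen
so that $\sum_\zeta w_\zeta^2=1$. By (\ref{N}) the operator
\[
\sum_\zeta w_\zeta(D)\,\cN(x,h\zeta)\,w_\zeta(D)
=\sum_le^{il\cdot x}\sum_\zeta w_\zeta(D+l)\,w_\zeta(D)\,\cN_l(h\zeta)
\]
is nonnegative. For $|l|\le h^{-1/2}$ the numbers $w_\zeta(\xi+l)w_\zeta(\xi)$ are
symmetric about $\zeta=\xi+l/2$, and vanish unless $|\zeta-\xi|\le Ch^{-1/2}$.
Their sum is
\[
1-\tfrac12\sum_\zeta|w_\zeta(\xi+l)-w_\zeta(\xi)|^2=1-O(h|l|^2).
\]
Since $\cN\in\Sigma^2$, each $\cN_l$ has a Lipschitz gradient, with bounds that
decrease rapidly in $l$. Taylor expansion about $h\xi$ shows that the inner sum is
$\cN_l(h\xi)+O\bigl(h(1+|l|)^{-4}\bigr)$. For $|l|>h^{-1/2}$ the same follows from
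rapid decrease alone. The operator thus equals $\Op(\cN)+O(h)$.
\hfill$\square$\medskip

Let $\Phi$ denote one time step, and $\Phi'_n$ its derivative at $u(n\tau)$ in the
weighted unknowns. The Runge--Kutta stages started from $u(n\tau)$ are smooth
functions, within $O(h)$ of $u(n\tau)$ together with all derivatives. By (i) and
Lemma~2(a), $h$ times the linearized right hand side equals $\Op(Q)+O(h)$ at every
stage. Composing the stages and using Lemma~2(a) again,
\begin{equation}
\Phi'_n=1+\Op(\cG-1)+O(h).\label{step}
\end{equation}

With $\hat H$ evaluated at $t=n\tau$, define
\[
\mathcal E_n(v)=\mathrm{Re}\langle\Op(\hat H)v,v\rangle+C_0\|\lambda^{-1}v\|^2 .
\]
Up to terms $O(1)\lambda^{-1}$, Lemma~2(a) gives
\[
\Op(\hat H)=\Op(\hat H^{1/2})^*\Op(\hat H^{1/2}),\qquad
1=\Op(\hat H^{-1/2})\Op(\hat H^{1/2}).
\]
So for large $C_0$ the energy is equivalent to $\|v\|^2$, uniformly in $h$. In one
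step $\Op(\hat H)$ changes by $O(h)$, and $\lambda^{-1}\Op(\cG-1)=O(h)$. From
(\ref{step}) and both parts of Lemma~2 we obtain
\begin{equation}
\mathcal E_{n+1}(\Phi'_nv)-\mathcal E_n(v)
\le-\mathrm{Re}\langle\Op(\cN)v,v\rangle+Ch\|v\|^2\le C'h\,\mathcal E_n(v).
\label{stab}
\end{equation}
This proves the stability of the linearized scheme.

\subsection{Nonlinear Convergence}

That linear stability and sufficient accuracy imply nonlinear convergence is an
idea of Strang~\cite{Strang}. We need to count the powers of $h$ in our norm.

The difference operators act on smooth functions with bounds uniform in $h$. Taylor
expansion therefore gives
\begin{equation}
\|\Phi(u(n\tau))-u(n\tau+\tau)\|_h\le Ch^{q+1}.\label{trunc}
\end{equation}

Let $v$ be a perturbation with $\|v\|_h\le h^{5/2}$. Let $\delta$ be the maximum
over the grid of all differences of each $v_I$ up to order $w_I$. Then
$\delta\le Ch^{-3/2}\|v\|_h\le Ch$, so the perturbed state is admissible. Let
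$N_I$ be the remainder in the discrete right hand side after its linear part in
$v$ is removed. We use $\lambda\le C/h$ in three cases.

\noindent$\bullet$ If $w_I=0$, then $\|N_I\|\le Ch^{-1}\delta\|v\|_h$ by (ii).

\noindent$\bullet$ If $w_I=1$, then $F_I$ depends only on $J$, so
$\|N_I\|\le C\delta\|v\|_h$.

\noindent$\bullet$ For the lapse, (i) shows that first differences of all
arguments of $F_I$ are controlled by $\delta$ and $\|v\|_h$. The discrete product
rule gives $\|\lambda N_I\|\le C\delta\|v\|_h$.

\noindent The same product rule bounds the remainders in $\tg_{33}$ and $\tA_{33}$
by $C\delta\|v\|_h$ in their weighted norms. In every case, then,
\[
\|\lambda^{w_I}N_I\|\le Ch^{-1}\delta\|v\|_h\le Ch^{-5/2}\|v\|_h^2 .
\]

Now put $v^n=u^n-u(n\tau)$, and suppose that $\|v^j\|_h\le h^{11/4}$ for
$j\le n$. For small $h$ the perturbations of the stages are then below $h^{5/2}$,
since $\tau$ times the linearized right hand side is bounded. The nonlinear
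remainder of step $j$ is at most
\[
C\tau h^{-5/2}\|v^j\|_h^2\le Ch\|v^j\|_h .
\]
With (\ref{stab}) and (\ref{trunc}), the energies of the weighted errors satisfy
\[
\mathcal E_{j+1}^{1/2}\le(1+Ch)\,\mathcal E_j^{1/2}+Ch^{q+1}.
\]
Summing gives (\ref{conv}) at step $n+1$, with a constant independent of $n$.
Since $q\ge3$, this bound is less than $h^{11/4}$ for small $h$. The induction
closes, and Theorem~2 is proved. \hfill$\square$

\subsection{Stencils and Ghost Zones}

Many codes use $p=2r-2$, for example fourth order differences with sixth derivative
dissipation. We now show that uniform stability can fail whenever $p<2r$, even in
flat space and with exact time integration.

Linearize about Minkowski space with $\alpha=\chi=\mu=1$ and $\eta=0$, and leave
the lapse and $K$ unperturbed. Remove the common damping factor $e^{-td/h}$. With
$L_k$ defined like $L$ but with $k$ in place of $n$, a Fourier mode obeys
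\begin{gather*}
\dot b=\hat B,\qquad \dot{\hat B}=\dot G=-(\omega^2+\tfrac13\Omega)b,\qquad
\dot\varphi=\tfrac i6k\cdot b,\\
\dot g=-2A+iL_kb,\qquad
\dot A=\tfrac12\omega^2g+\tfrac i2L_kG+2\varphi\,\Omega^{TF}.
\end{gather*}
Hence
\begin{equation}
\ddot A+\omega^2A=\tfrac i6\bigl[2(k\cdot b)\,\Omega^{TF}-L_k(\Omega b)\bigr].
\label{spur}
\end{equation}
The right hand side would vanish if $\Omega_{ij}$ were $k_ik_j$.

Choose integer wave vectors $\xi=(\xi_1,\xi_2,0)$ as follows, where $\sim$ means
that the ratio tends to one as $h\to0$. Take $\xi_1\sim h^{-1+1/(2r)}$. By
(\ref{Om}),
\[
\Xi:=e_1/\xi_1\sim c_ph^{-(2r-1-p)/(2r)},
\]
which tends to infinity because $p\le2r-2$. Take $\xi_2\sim\Xi^{-1/2}\xi_1$. Then
$d/h$ stays bounded, and $\omega\sim\xi_1$.

The upper $2\times2$ block of $\Omega$ has trace $\sim\xi_1^2$ and determinant
$\sim\xi_2^2e_1$. Its smaller eigenvalue is thus $m_0\sim\xi_1$. Let $b_0$ be the
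corresponding unit eigenvector. The first row of the eigenvalue equation gives
$|(b_0)_1|\sim\Xi^{-1/2}$ and $k_1(k\cdot b_0)=(m_0-e_1)(b_0)_1$. Therefore
$|k\cdot b_0|\sim\Xi^{1/2}$.

Take $b=b_0e^{i\omega't}$ with $\omega'^2=\omega^2+m_0/3$, and start with
$G=\hat B$ and $\varphi=g=A=0$. The initial norm is $O(\omega)$. The $33$
component of (\ref{spur}) is
\[
\ddot A_{33}+\omega^2A_{33}
=-\tfrac i9(\omega^2-m_0)(k\cdot b_0)\,e^{i\omega't}.
\]
Since $\omega'-\omega\to1/6$, this oscillator is driven close to resonance. By
Duhamel's formula the forced part of $A_{33}(1)$ has size at least
${\rm const}\,\omega\,\Xi^{1/2}$, while the free part is $O(\Xi^{1/2})$. The norm
is amplified in unit time by at least
\begin{equation}
{\rm const}\;h^{-(2r-1-p)/(4r)},
\end{equation}
whatever the value of $\sigma$. This is so in the customary norm as well as in
ours.

The growth is slow, only $h^{-1/12}$ for $p=4$ and $r=3$, and it does not rule out
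convergence for smooth data. It can also be avoided at no cost in communication.
The dissipation already requires $r$ layers of ghost zones, and differences of
order $p=2r$ fit in the same layers. In particular $p=6$, $r=3$ and classical
Runge--Kutta give a scheme with three ghost layers that is proved to converge at
fourth order. The orders $p=8$, $r=3$, $q_t=4$ of the Cactus based LazEv
code~\cite{Laz} also satisfy our condition.

\section{Summary}

We have shown that the BSSN equations in the moving puncture gauge are locally well
posed, including on the surface where they fail to be strongly hyperbolic. The
lapse and the mean curvature need one additional derivative, and no less will do.
The same argument removes this surface from the exceptional set of Z4c and CCZ4. We
have also shown that an explicit ghost zone scheme, of the kind for which Cactus
was built, converges for the full nonlinear BSSN--hydrodynamics system under an
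explicit Courant condition.

Several features of production codes lie outside these results: the puncture point,
shocks and stellar surfaces, outer boundaries, mesh refinement, upwinded advection,
and gauge conditions that omit the advection terms. We have not treated the second
defective set of the Z4 systems, nor their discretization. Whether the schemes with
$p=2r-2$ converge for all smooth solutions, in spite of the weak instability found
above, remains open.

\begin{thebibliography}{99}
\bibitem{SS} E. Seidel and W.-M. Suen, J. Comput. Appl. Math. 109 (1999) 493;
gr-qc/9904014.
\bibitem{BSSN} M. Shibata and T. Nakamura, Phys. Rev. D 52 (1995) 5428;
T. W. Baumgarte and S. L. Shapiro, Phys. Rev. D 59 (1998) 024007.
\bibitem{BM} C. Bona, J. Mass\'o, E. Seidel and J. Stela, Phys. Rev. Lett. 75
(1995) 600.
\bibitem{Alc} M. Alcubierre et al., Phys. Rev. D 67 (2003) 084023.
\bibitem{MP} M. Campanelli et al., Phys. Rev. Lett. 96 (2006) 111101;
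J. G. Baker et al., Phys. Rev. Lett. 96 (2006) 111102.
\bibitem{BS} H. Beyer and O. Sarbach, Phys. Rev. D 70 (2004) 104004.
\bibitem{GM} C. Gundlach and J. M. Mart\'{\i}n-Garc\'{\i}a, Phys. Rev. D 74 (2006)
024016.
\bibitem{Brown} D. Brown, P. Diener, O. Sarbach, E. Schnetter and M. Tiglio,
Phys. Rev. D 79 (2009) 044023; arXiv:0809.3533.
\bibitem{ST} O. Sarbach and M. Tiglio, Living Rev. Relativ. 15 (2012) 9;
arXiv:1203.6443.
\bibitem{BP} C. Bona and C. Palenzuela, Phys. Rev. D 69 (2004) 104003.
\bibitem{HR} D. Hilditch and R. Richter, Phys. Rev. D 94 (2016) 044028.
\bibitem{Yao} S. Yao, Strong hyperbolicity of puncture-gauge formulations of
gravitational theories with second order equations of motion, arXiv:2611.32853.
\bibitem{CHH} G. Calabrese, I. Hinder and S. Husa, J. Comput. Phys. 218 (2006)
607.
\bibitem{CH} M. Chirvasa and S. Husa, J. Comput. Phys. 229 (2010) 2675; equation
numbers refer to arXiv:0812.3752.
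\bibitem{WHS} H. Witek, D. Hilditch and U. Sperhake, Phys. Rev. D 83 (2011)
104041.
\bibitem{Cao} Z. Cao and D. Hilditch, Phys. Rev. D 85 (2012) 124032.
\bibitem{DR} M. Dwivedi and A. Rupp, A convergent hybridizable discontinuous
Galerkin method for Einstein--scalar equations, arXiv:2604.04613.
\bibitem{Anile} A. M. Anile, \emph{Relativistic Fluids and Magneto-fluids}
(Cambridge University Press, 1989).
\bibitem{Leray} J. Leray, \emph{Hyperbolic Differential Equations} (Institute for
Advanced Study, 1953); A. Douglis and L. Nirenberg, Comm. Pure Appl. Math. 8
(1955) 503.
\bibitem{MA} V. Moncrief, Ann. Phys. 88 (1974) 323; S. Alinhac, Comm. Partial
Differential Equations 14 (1989) 173.
\bibitem{Met} G. M\'etivier, \emph{Para-differential Calculus and Applications to
the Cauchy Problem for Nonlinear Systems} (Edizioni della Normale, 2008).
\bibitem{KP} T. Kato and G. Ponce, Comm. Pure Appl. Math. 41 (1988) 891.
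\bibitem{BoS} J. L. Bona and R. Smith, Phil. Trans. R. Soc. A 278 (1975) 555.
\bibitem{Z4} S. Bernuzzi and D. Hilditch, Phys. Rev. D 81 (2010) 084003;
D. Alic et al., Phys. Rev. D 85 (2012) 064040.
\bibitem{Kreiss} H.-O. Kreiss, Comm. Pure Appl. Math. 17 (1964) 335;
B. Parlett, Comm. Pure Appl. Math. 19 (1966) 111.
\bibitem{LN} P. D. Lax and L. Nirenberg, Comm. Pure Appl. Math. 19 (1966) 473;
R. Vaillancourt, Math. Comp. 24 (1970) 767.
\bibitem{Strang} G. Strang, Numer. Math. 6 (1964) 37.
\bibitem{Laz} M. Fernando et al., Massively parallel simulations of binary black
holes with Dendro-GR, arXiv:2211.11575, Sec.~III.
\end{thebibliography}

\end{document}
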